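\documentclass[conference, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Privacy Adds Like a Complex Number: Optimal Composition under Quantum Queries via Pairs of Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal basic composition rule for $(\eps,\delta)$-differentially private mechanisms that answer quantum queries from an adaptive adversary. Encode the guarantee as a complex number $\omega$ with real part $\eps$ and $\delta=\frac12(|e^{\omega}-1|-e^{\eps}+1)$. Then the best guarantee for $k$ rounds at level $k\eps$ is the one encoded by $k\omega$. The resulting $\delta$ grows quadratically in $k$, whereas the classical rule is linear and the previously available bound is exponential. The proof rests on a quantum counterpart of the reduction of the joint range of $f$-divergences to binary distributions. We also prove an advanced composition theorem for this model, whose additional term has an asymptotically exact constant.
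\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS} is useful in iterative algorithms because it composes. If each of $k$ adaptively queried mechanisms is $(\eps,\delta)$-DP, then the whole interaction is $(k\eps,1-(1-\delta)^k)$-DP. At a small extra cost in $\delta$, the level $k\eps$ can be lowered to about $\eps\sqrt k$ \cite{DRV,KOV}. The proofs set aside an event of probability $\delta$ in each round and treat the rest as pure DP.

Quantum DP \cite{ZY,AR,HRF} asks for the same guarantee against every measurement of a quantum output. Here there is no event to set aside, and composition has been harder to establish. Hirche, Rouz\'e and Stilck Fran\c{c}a \cite{HRF} found a gap in the first proof of basic composition, and proved a weaker rule in which $\delta$ is multiplied by $e^\eps$ in each round. Alabi and Nuradha \cite{AN} obtained rules of the classical type for restricted measurements, and advanced composition for $\delta=0$. Very recently, Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NBHWX} proved that the noncommutative minimum is super-multiplicative, which gives basic composition against all measurements. These composition theorems concern mechanisms that act on \emph{product} inputs.

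An iterative quantum algorithm need not have this form. The state produced in one round is typically the input of the next, and an analyst may query in superposition or keep a register entangled with the query. This leads to the question: \emph{how much privacy is left after $k$ quantum queries to private mechanisms?} To our knowledge, the best general answer comes from iterating the triangle inequality of \cite{HRF}, and its $\delta$ grows like $e^{k\eps}$. For $\eps=0$ the question asks how well $k$ adaptive uses can distinguish two channels at a given diamond distance. The exact answer is known for unitary channels \cite{Acin}. For general channels there are the hybrid argument \cite{BBBV} and bounds through the Bures angle and weighted trace distances \cite{YF,IM}.

\textit{Our Contributions:} We settle basic composition under quantum queries, in closed form and for every $k$, $\eps$ and $\delta$. The method comes from Asoodeh et al.\ \cite{ALCKS}, who obtained the optimal conversion from R\'enyi DP to DP by reducing a joint range of divergences to binary distributions \cite{HV}. We show that, for the hockey-stick divergence of quantum states, weighted pairs of pure states play the part of binary distributions. The effect of one round then becomes a problem about angles in a plane, which we solve exactly (see Section~\ref{Sec:Basic}). We also extend the moments accountant to quantum queries. Advanced composition keeps its classical $\eps$, but at that level $\delta$ grows roughly like $k^{3/2}$ rather than $k$, and this cannot be avoided (see Section~\ref{Sec:Advanced}).

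\section{Preliminaries and Problem Setup}\label{Sec:Prelim}

All Hilbert spaces are finite-dimensional, and no bound depends on the dimensions. An \emph{effect} is an operator $0\le T\le I$. For positive semidefinite $A,B$ and $\gamma\ge1$, the hockey-stick divergence is
\begin{equation}
\sE_\gamma(A\|B)\coloneqq\tr(A-\gamma B)_+=\max_{0\le T\le I}\tr T(A-\gamma B).
\end{equation}
It is jointly convex and does not increase under channels. We also use
\begin{equation}\label{eq:m}
m(A,B)\coloneqq \tr A-\tr(A-B)_+=\min_{0\le T\le I}\big[\tr A(I-T)+\tr BT\big].
\end{equation}

Fix a set of datasets with a symmetric neighboring relation $d\sim d'$. A \emph{mechanism} assigns to each dataset $d$ a channel $\calM_d$ from a query register to an answer register.

\begin{defn}\label{Def:DP}
A mechanism is $(\eps,\delta)$-DP if, for all $d\sim d'$ and all states $\pi$ of the query register and a reference register,
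\begin{equation}
\sE_{e^\eps}\big((\calM_d\otimes\mathrm{id})(\pi)\,\big\|\,(\calM_{d'}\otimes\mathrm{id})(\pi)\big)\le\delta .
\end{equation}
\end{defn}

This is a bound on the hockey-stick divergence of channels (cf.\ \cite{NSW}). With a trivial query register it is the usual definition of quantum DP. The dataset may be a quantum state of which each round consumes a fresh copy. We do not consider a single quantum database that is disturbed from round to round, as in \cite{AR}.

\begin{defn}\label{Def:Comp}
In a \emph{$k$-fold composition}, an adversary prepares a state of the first query register and a memory. In round $j$, the $j$th mechanism acts on the query register. The adversary then applies any channel to the answer and the memory, producing the next query and a new memory. The composition is $(\eps',\delta')$-DP if the final states $\rho_d$ satisfy $\sE_{e^{\eps'}}(\rho_d\|\rho_{d'})\le\delta'$ for all adversaries and all $d\sim d'$.
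\end{defn}

The model includes parallel queries on an entangled state. It also includes an adaptive choice among finitely many mechanisms, since the choice can be a measured part of the query. The benchmark is the following.

\begin{thm}[consequence of \cite{HRF}]\label{Thm:Old}
A $k$-fold composition of $(\eps,\delta)$-DP mechanisms is $\big(k\eps,\ \delta\sum_{j=0}^{k-1}e^{j\eps}\big)$-DP.
\end{thm}

To obtain it, apply the inequality $\sE_{\gamma\Gamma}(\rho\|\sigma)\le\sE_\gamma(\rho\|\tau)+\gamma\sE_\Gamma(\tau\|\sigma)$ of \cite{HRF} once per round. Let $\delta^*_k(\eps')$ be the smallest $\delta'$ such that every $k$-fold composition of $(\eps,\delta)$-DP mechanisms is $(\eps',\delta')$-DP. We study two questions.

\textbf{Question One:} \textit{What is $\delta_k^*(k\eps)$, and which mechanisms attain it?}

\textbf{Question Two:} \textit{How large is $\delta_k^*(\eps')$ when $\eps'$ is much smaller than $k\eps$?}

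The answers involve the divergence between pure states. Let $\psi,\psi'$ be unit vectors at angle $\vartheta\in[0,\pi/2]$, meaning $|\langle\psi,\psi'\rangle|=\cos\vartheta$, and let $s\ge0$. On a plane containing both vectors, $\psi\psi^*-e^s\psi'\psi'^*$ has trace $1-e^s$ and determinant $-e^s\sin^2\vartheta$. Hence $\sE_{e^s}(\psi\psi^*\|\psi'\psi'^*)$ is the nonnegative root $\Delta$ of
\begin{equation}\label{eq:quad}
\Delta(\Delta+e^s-1)=e^s\sin^2\vartheta .
\end{equation}
In terms of $\omega=s+2\ii\vartheta$, this root is
\begin{equation}\label{eq:Delta}
\Delta(\omega)\coloneqq\tfrac12\big(|e^\omega-1|-e^s+1\big).
\end{equation}
It increases from $0$ to $1$ as $\vartheta$ goes from $0$ to $\pi/2$. For $\vartheta>\pi/2$ we set $\Delta(\omega)=1$.

\begin{defn}
The \emph{complex parameter} of $(\eps,\delta)$, where $\delta\in(0,1)$, is the unique $\omega=\eps+2\ii\varphi$ with $\varphi\in(0,\pi/2)$ and $\Delta(\omega)=\delta$. Equivalently, $\sin^2\varphi=e^{-\eps}\delta(\delta+e^\eps-1)$.
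\end{defn}

\section{Optimal Basic Composition}\label{Sec:Basic}

In this section we answer Question One. We first reduce a pair of states to pairs of vectors, then derive a sharp bound for one round, and finally iterate it.

Harremo\"es and Vajda \cite[Theorem 8]{HV} showed that the joint range of two $f$-divergences is the convex hull of its restriction to binary distributions. We need a statement of this kind that tracks the hockey-stick divergence together with linear functionals of the two states.

\begin{thm}\label{Thm:Pure}
For any positive semidefinite $A$ and $B$ there are finitely many vectors $u_j,v_j$ such that
\begin{equation}
A=\sum_ju_ju_j^*,\qquad B=\sum_jv_jv_j^*,\qquad \tr(A-B)_+=\sum_j\tr(u_ju_j^*-v_jv_j^*)_+ .
\end{equation}
Consequently, for Hermitian $H_1,H_2$ and $\alpha\geq 0$, the inequality $\tr AH_1+\tr BH_2\ge\alpha\, m(A,B)$ holds for all $A,B\ge0$ as soon as it holds for those of rank at most one.
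\end{thm}

Joint convexity gives ``$\le$'' in the last identity for every decomposition. The theorem says that some decomposition loses nothing. Since two vectors span a plane, it lets us work with angles. For $\omega=s+2\ii\vartheta$ with $s\ge0$ and $0<\vartheta<\pi/2$, define
\begin{equation}
x(\omega)\coloneqq\frac\pi2-\frac12\arg(e^\omega-1),\qquad y(\omega)\coloneqq\frac12\arg(1-e^{-\omega}),
\end{equation}
where both arguments lie in $(0,\pi)$. The numbers $\sin^2x$ and $\sin^2y$ are the two error probabilities of the optimal test between pure states at angle $\vartheta$.

\begin{lem}\label{Lem:Angles}
The angles $x=x(\omega)$ and $y=y(\omega)$ lie in $(0,\pi/2)$ and satisfy
\begin{equation}\label{eq:angles}
x+y=\frac\pi2-\vartheta,\qquad \sin2x=e^s\sin2y,\qquad \sin^2x+e^s\sin^2y=1-\Delta(\omega).
\end{equation}
Moreover, $x(r\omega)$ and $y(r\omega)$ are strictly decreasing in $r$ for $0<r<\pi/(2\vartheta)$.
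\end{lem}

The next lemma is the chain rule for one round. The states $\rho,\sigma$ describe the past of the interaction. The effects $U,V$ describe one test, pulled back through the two channels of the next round.

\begin{lem}\label{Lem:Chain}
Let $\omega_n=s_n+2\ii\vartheta_n$ with $s_n\ge0$ and $0<\vartheta_n<\pi/2$ for $n=0,1,2$. Assume that $\omega_2=\omega_0+\omega_1$, $x(\omega_2)<x(\omega_0)$ and $y(\omega_2)<y(\omega_0)$. If states $\rho,\sigma$ and effects $U,V$ satisfy
\[
\sE_{e^{s_0}}(\rho\|\sigma)\le\Delta(\omega_0)\qquad\text{and}\qquad U\le e^{s_1}V+\Delta(\omega_1)I,
\]
then $\tr\rho U-e^{s_2}\tr\sigma V\le\Delta(\omega_2)$.
\end{lem}

By Lemma~\ref{Lem:Angles}, the conditions on $x$ and $y$ hold whenever $\omega_1$ is a positive multiple of $\omega_0$. This gives our main result.

\begin{thm}\label{Thm:Main}
Let the $j$th mechanism be $(\eps_j,\delta_j)$-DP with complex parameter $\omega_j$, for $j=1,\dots,k$. Suppose that the $\omega_j$ are positive multiples of one another. Then the composition is
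\[
\Big(\sum_j\eps_j,\ \Delta\Big(\sum_j\omega_j\Big)\Big)\text{-DP},
\]
and for some such mechanisms no smaller second parameter is valid. In particular, for all $k\ge1$, $\eps\ge0$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:main}
\delta_k^*(k\eps)=\Delta(k\omega)=
\begin{cases}\frac12\big(|e^{k\omega}-1|-e^{k\eps}+1\big),&k\varphi<\pi/2,\\ 1,&\text{otherwise},\end{cases}
\end{equation}
where $\omega=\eps+2\ii\varphi$ is the complex parameter of $(\eps,\delta)$.
\end{thm}

The extremal mechanism rotates the phase of a single qubit by an amount that depends on the data. For fixed $k$ and $\eps>0$, it follows from \eqref{eq:quad} that
\begin{equation}\label{eq:first}
\delta_k^*(k\eps)=\frac{1-e^{-\eps}}{1-e^{-k\eps}}\,k^2\delta+O(\delta^2)\qquad(\delta\to0).
\end{equation}
The leading term is close to $k\delta$ when $k\eps\ll1$, and close to $k^2\eps\delta$ when $\eps\ll1\ll k\eps$. For $k=2$ it is $4\delta/(1+e^{-\eps})>2\delta$. Thus the classical rule, which holds for product inputs \cite{NBHWX}, already fails for two quantum queries.

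When every $\eps_j$ is zero, the complex parameters are purely imaginary and are automatically proportional. We obtain the optimal form of the hybrid argument.

\begin{cor}\label{Cor:Diamond}
Let $\calN_j,\calM_j$ be arbitrary channels with $\frac12\|\calN_j-\calM_j\|_\diamond\le\delta_j$, where $\delta_j\in(0,1)$. For every adaptive strategy, the final states obtained from $(\calN_j)_j$ and from $(\calM_j)_j$ have trace distance at most
\begin{equation}
\sin\Big(\min\Big\{\frac\pi2,\ \sum_j\arcsin\delta_j\Big\}\Big),
\end{equation}
and this value is attained.
\end{cor}

\begin{remark}
Two channels with $\frac12\|\calN-\calM\|_\diamond=\delta$ therefore cannot be distinguished perfectly with fewer than $\pi/(2\arcsin\delta)$ uses. This is the threshold found in \cite{Acin} for unitary channels. For general channels the hybrid argument gives $1/\delta$. Passing through the Bures angle gives $\pi/(2\arccos(1-\delta))$, which is only of order $\delta^{-1/2}$.
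\end{remark}

\section{Moments Accountant and Advanced Composition}\label{Sec:Advanced}

We now turn to Question Two. The moments accountant \cite{Abadi} bounds the moments of the privacy loss and converts them into a DP guarantee. It does not apply directly here, because with $\delta>0$ the moments may be infinite. We therefore compare each round with a map whose privacy loss is a bounded classical random variable.

\subsection{Bounds on Privacy Parameters under Quantum Queries}

Write $\gamma=e^\eps$ and
\begin{equation}
\nu\coloneqq\frac{(\gamma+1)(\gamma^2-1)}{4\gamma}\,\delta,\qquad t\coloneqq1+\delta+2\sqrt\nu .
\end{equation}
Note that $\nu=(1+O(\eps))\eps\delta$ for small $\eps$. From here on we omit identity maps on the memory.

\begin{lem}\label{Lem:Split}
Let $\calN=\calM_d$ and $\calM=\calM_{d'}$ for an $(\eps,\delta)$-DP mechanism and $d\sim d'$. There are completely positive maps $\calM_+,\calM_-$ with sum $\calM$ such that $\calK\coloneqq\gamma\calM_++\gamma^{-1}\calM_-$ satisfies
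\begin{align}
\tr\calK(\pi)&\le tw,\label{eq:trace}\\
\tr T\calN(\pi)&\le\tr T\calK(\pi)+w\delta+2\sqrt{w\nu\tr T\calK(\pi)}\label{eq:step}
\end{align}
for every operator $\pi\ge0$ of trace $w$ on the query and the memory, and every effect $T$.
\end{lem}

The maps $\calM_\pm$ play the role of the randomized response in the classical proof \cite{KOV}. The factorization used to construct them is related to the Datta--Renner smoothing lemma (see \cite{RLD}). The square root in \eqref{eq:step} is an interference term, and it has no classical counterpart.

\begin{thm}\label{Thm:Adv}
Let $\eps>0$, $\delta_0\in(0,1)$ and $\eta>0$, and put $r=t^k$. A $k$-fold composition of $(\eps,\delta)$-DP mechanisms is $(\eps',\delta')$-DP with
\begin{equation}\label{eq:adv}
\eps'=\frac{k\eps^2}{2}+\eps\sqrt{2k\log\frac1{\delta_0}}+\eta+\log r,\qquad
\delta'=r\Big(e^\eta(\delta_0+k\delta)+\frac{k^2\nu}{1-e^{-\eta}}\Big).
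\end{equation}
\end{thm}

Since $\log r\le k\delta+2k\sqrt\nu$, the factor $r$ is close to $1$ for small $\delta$. For $\eta=\eps\sqrt k\ll1$, the value of $\eps'$ is essentially the classical one, while the last term of $\delta'$ is about $k^{3/2}\delta$. The next result shows that this term is necessary and that its constant is correct.

\begin{cor}\label{Cor:Sharp}
Let $k\to\infty$, and let $\eps,\delta,\eps'>0$ depend on $k$ in such a way that
\[
\eps'\to0,\qquad \eps\sqrt{k\log(1/\delta)}=o(\eps'),\qquad \eps'=o(k\eps),\qquad k\sqrt{\eps\delta}=o(\eps').
\]
Then $\delta_k^*(\eps')=(1+o(1))\,k^2\eps\delta/\eps'$.
\end{cor}

For example, take $\eps=1/k$, $\delta=k^{-3}$ and $\eps'=k^{-1/2}\log k$. Then $\delta^*_k(\eps')\sim k^{3/2}\delta/\log k$, whereas the classical optimum is asymptotic to $k\delta$.

\begin{remark}
Theorem~\ref{Thm:Main} is exact at the level $\sum_j\eps_j$. At other levels we obtain only Theorem~\ref{Thm:Adv} and Corollary~\ref{Cor:Sharp}, and we do not determine the exact value for finite $k$. If the $\omega_j$ are not proportional, one can weaken the individual guarantees until they are. The resulting bound is valid but need not be optimal.
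\end{remark}

\subsection{Illustration of Our Bounds}

The table lists the second privacy parameter at level $k\eps$ for $\eps=0.01$ and $\delta=10^{-8}$. After $1000$ rounds, the exact value is about $220$ times smaller than the bound of Theorem~\ref{Thm:Old}. It is also ten times larger than the classical rule would predict.

\begin{center}
\begin{tabular}{r|ccc}
$k$ & classical optimum & quantum queries, exact \eqref{eq:main} & Theorem~\ref{Thm:Old}\\ \hline
$100$ & $1.00\times10^{-6}$ & $1.57\times10^{-6}$ & $1.71\times10^{-6}$\\
$500$ & $5.00\times10^{-6}$ & $2.50\times10^{-5}$ & $1.47\times10^{-4}$\\
$1000$ & $1.00\times10^{-5}$ & $9.95\times10^{-5}$ & $2.19\times10^{-2}$
\end{tabular}
\end{center}

\appendix

\subsection{Proof of Theorem~\ref{Thm:Pure}}

Let $\Pi$ be the spectral projection of $A-B$ for $(0,\infty)$, and let $J=2\Pi-I$. Define
\[
\calC=\{(X,Y):\ X\ge0,\ Y\ge0,\ J(X-Y)\ge0\}.
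\]
The last condition says that $X-Y$ commutes with $\Pi$, is nonnegative on $\ran\Pi$, and is nonpositive on $\ker\Pi$. Hence $(A,B)\in\calC$, and $\tr(X-Y)_+=\tr\Pi(X-Y)$ is linear on $\calC$. The set $\calC$ is a closed convex cone that contains no line, so each of its elements is a finite sum of elements of extreme rays. It therefore suffices to show that every extreme ray is spanned by a pair $(uu^*,vv^*)$.

Let $(X,Y)\ne0$ span an extreme ray. We find a nonzero $(uu^*,vv^*)\in\calC$ such that $(X,Y)-c\,(uu^*,vv^*)\in\calC$ for small $c>0$. Extremality then makes the two pairs proportional.

If $\ran X\cap\ran Y$ contains a nonzero vector, take $u$ and $v$ both equal to it. Subtracting a small multiple keeps $X$ and $Y$ positive semidefinite and leaves $X-Y$ unchanged.

Otherwise put $D=X-Y$ and $W=\ran X+\ran Y$. If $Dw=0$, then $Xw=Yw$ lies in both ranges and so vanishes. Thus $\ker D=W^\perp$ and $\ran D=W$. Since $J$ commutes with $D$, it preserves $W$. Both $X+Y$ and $JD$ are positive definite on $W$, so there are a nonzero $w\in W$ and $\mu>0$ with
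\[
(X+Y)w=\mu JDw .
\]
Set $u=Xw$, $v=Yw$ and $z=Dw\neq0$. Then $u-v=z$ and $u+v=\mu Jz$. Writing $z_+=\Pi z$ and $z_-=z-z_+$, both of which lie in $W$, we get
\[
uu^*-vv^*=\frac\mu2\big(Jzz^*+zz^*J\big)=\mu\big(z_+z_+^*-z_-z_-^*\big).
\]
So $J(uu^*-vv^*)=\mu(z_+z_+^*+z_-z_-^*)$ is positive semidefinite with range in $W$, and $(uu^*,vv^*)\in\calC$. A small multiple of this pair can be subtracted from $(X,Y)$ within $\calC$, because $u\in\ran X$, $v\in\ran Y$, and $JD$ is positive definite on $W$.

For the last assertion of the theorem, note that $m$ is additive over the decomposition, and sum the rank-one inequalities. \hfill$\square$

\subsection{Proof of Lemma~\ref{Lem:Angles}}

Both $e^\omega-1$ and $1-e^{-\omega}$ have positive imaginary part, and their ratio is $e^\omega$. This gives $x,y\in(0,\pi/2)$ and the first identity. With $R=|e^\omega-1|$,
\[
R\sin2x=e^s\sin2\vartheta,\quad R\cos2x=1-e^s\cos2\vartheta,\quad R\sin2y=\sin2\vartheta,\quad R\cos2y=e^s-\cos2\vartheta .
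\]
The second identity is immediate. Also $\cos2x+e^s\cos2y=R$, so $\sin^2x+e^s\sin^2y=\frac12(1+e^s-R)=1-\Delta(\omega)$. Finally,
\[
\frac{\mathrm d}{\mathrm dr}\arg(e^{r\omega}-1)=\operatorname{Im}\Big(\int_0^re^{-q\omega}\,\mathrm dq\Big)^{-1}>0,\qquad
\frac{\mathrm d}{\mathrm dr}\arg(1-e^{-r\omega})=\operatorname{Im}\Big(\int_0^re^{q\omega}\,\mathrm dq\Big)^{-1}<0,
\]
because $\operatorname{Im}e^{q\omega}>0>\operatorname{Im}e^{-q\omega}$ for $0<q<\pi/(2\vartheta)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{Lem:Chain}}

We index the two kinds of error by $\ell\in\{1,2\}$. Let $\Gamma=e^{s_0}$, $\kappa_1=1$, $\kappa_2=e^{s_1}$, $T_1=I-U$ and $T_2=V$. Let $(a_1,a_2)$, $(b_1,b_2)$ and $(p_1,p_2)$ be the values of $(x,y)$ at $\omega_0$, $\omega_1$ and $\omega_2$, respectively. By \eqref{eq:angles}, the hypothesis on $U$ and $V$ reads
\begin{equation}\label{eq:hyp}
\kappa_1T_1+\kappa_2T_2\ge(\kappa_1\sin^2b_1+\kappa_2\sin^2b_2)\,I .
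\end{equation}
Define
\[
\alpha=\frac{\kappa_\ell\sin2p_\ell}{\sin2a_\ell},\qquad \beta_\ell=\alpha\sin^2a_\ell-\kappa_\ell\sin^2p_\ell,\qquad c_\ell=a_\ell-p_\ell .
\]
The second identity in \eqref{eq:angles} shows that $\alpha>0$ does not depend on $\ell$. By assumption $c_\ell>0$, and therefore $\beta_\ell=\kappa_\ell\sin p_\ell\cos p_\ell\,(\tan a_\ell-\tan p_\ell)>0$. The first identity gives $c_1+c_2=\vartheta_1$, so
\begin{equation}\label{eq:sum}
b_1+b_2+c_1+c_2=\pi/2 .
\end{equation}

\noindent\textbf{Step 1: Three scalar facts.} Put
\[
Y_\ell(q)=\kappa_\ell\sin^2q+\beta_\ell,\qquad h_\ell(q)=Y_\ell(q)-\alpha\sin^2(q+c_\ell),\qquad g_\ell(q)=\arcsin\sqrt{\min\{1,Y_\ell(q)/\alpha\}} .
\]
Dropping the index $\ell$, we claim the following.
\begin{itemize}
\item[(a)] $h\ge0$ everywhere, and $h$ is nondecreasing on $[p,\pi/2]$.
\item[(b)] $g(q)\ge\min\{q+c,\pi/2\}$ for $q\in[0,\pi/2]$.
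\item[(c)] On $[0,p]$ we have $Y<\alpha$, and $g$ is $1$-Lipschitz there.
\end{itemize}
The function $h$ is a linear combination of $1$, $\cos2q$ and $\sin2q$. The choice of $\alpha$ and $\beta$ gives $h(p)=h'(p)=0$, so $h(q)=H\sin^2(q-p)$ for a constant $H$. Since $h(-c)=Y(-c)>0$, we have $H>0$, which proves (a). Claim (b) follows from $h\ge0$ when $q+c\le\pi/2$, and from the monotonicity of $g$ for larger $q$.

On $[0,p]$, the function $Y$ increases from $\beta$ to $\alpha\sin^2a<\alpha$, and
\[
g'(q)^2=\frac{(Y-\beta)(\kappa+\beta-Y)}{Y(\alpha-Y)} .
\]
The denominator minus the numerator is an affine function of $Y$. It is positive at $Y=\beta$. It vanishes at $Y=Y(p)$, because $g'(p)=\kappa\sin2p/(\alpha\sin2a)=1$. Hence it is nonnegative in between, which proves (c).

\medskip
\noindent\textbf{Step 2: Two unit vectors.} Let $e_1,e_2$ be unit vectors with $\langle e_1,e_2\rangle=\cos\theta$, where $\theta\in[0,\pi/2]$. Let $q_\ell=\arcsin\|T_\ell^{1/2}e_\ell\|$. We show that
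\begin{equation}\label{eq:claim}
g_1(q_1)+g_2(q_2)\ge\pi/2-\theta .
\end{equation}
If $q_1+q_2+\theta\ge b_1+b_2$, this follows from (b) and \eqref{eq:sum}. So assume that $q_1+q_2+\theta<b_1+b_2$, and recall that $b_1+b_2<\pi/2$.

For an effect $T$ and unit vectors $z,z'$, the Cauchy--Schwarz inequality gives
\[
|\langle z,z'\rangle|\le\|T^{1/2}z\|\,\|T^{1/2}z'\|+\|(I-T)^{1/2}z\|\,\|(I-T)^{1/2}z'\| .
\]
Thus $\arcsin\|T^{1/2}z\|$ and $\arcsin\|T^{1/2}z'\|$ differ by at most the angle between $z$ and $z'$. For $\tau\in[0,\theta]$, evaluate \eqref{eq:hyp} at the unit vector on the arc from $e_1$ to $e_2$ that makes angle $\tau$ with $e_1$. This yields
\begin{equation}\label{eq:arc}
\kappa_1\sin^2(q_1+\tau)+\kappa_2\sin^2(q_2+\theta-\tau)\ge\kappa_1\sin^2b_1+\kappa_2\sin^2b_2 .
\end{equation}
Suppose that $q_1\le b_1$ and $q_2\le b_2$. Then $\tau=\min\{\theta,b_1-q_1\}$ gives $q_1+\tau\le b_1$ and $q_2+\theta-\tau\le b_2$, with at least one inequality strict. This contradicts \eqref{eq:arc}. Hence $q_\ell>b_\ell$ for some $\ell$.

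Nothing in this step distinguishes the two indices, so we may assume $q_1>b_1$. Then $w\coloneqq q_2+\theta<b_2$. By \eqref{eq:arc} at $\tau=0$, together with \eqref{eq:sum} and (a),
\begin{equation}\label{eq:star}
Y_1(q_1)+Y_2(w)\ge Y_1(b_1)+Y_2(b_2)=\alpha+h_1(b_1)+h_2(b_2)\ge\alpha+h_2(b_2).
\end{equation}
There are two cases.
\begin{itemize}
\item Suppose $w\ge p_2$. Then $h_2(w)\le h_2(b_2)$ by (a), so \eqref{eq:star} gives $Y_1(q_1)\ge\alpha\cos^2(w+c_2)$. By \eqref{eq:sum}, $w+c_2<\pi/2$. Hence $g_1(q_1)\ge\pi/2-w-c_2$, and (b) gives $g_2(q_2)\ge q_2+c_2$. Adding the two proves \eqref{eq:claim}.
\item Suppose $w<p_2$. Then $Y_2(w)=\alpha\sin^2g_2(w)$ by (c), so \eqref{eq:star} gives $g_1(q_1)\ge\pi/2-g_2(w)$. Also $g_2(q_2)\ge g_2(w)-\theta$ by (c). Adding the two proves \eqref{eq:claim}.
\end{itemize}

\noindent\textbf{Step 3: Rank-one pairs.} We show that for all vectors $u,v$,
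\begin{equation}\label{eq:rankone}
\langle u,(\kappa_1T_1+\beta_1I)u\rangle+\langle v,(\kappa_2T_2+\beta_2I)v\rangle\ge\alpha\,m(uu^*,vv^*).
\end{equation}
If $u$ or $v$ is zero, the right side vanishes. Otherwise, after a change of phase, $u=\|u\|e_1$ and $v=\|v\|e_2$ with $e_1,e_2$ as in Step 2. By \eqref{eq:claim} we can choose $f_\ell\in[0,g_\ell(q_\ell)]$ with $f_1+f_2=\pi/2-\theta$.

There is an effect $T$ with $\langle e_1,(I-T)e_1\rangle=\sin^2f_1$ and $\langle e_2,Te_2\rangle=\sin^2f_2$. For $\theta>0$, project onto the unit vector in the real plane of $e_1,e_2$ that makes angles $f_1$ and $f_1+\theta$ with them. For $\theta=0$, take $T=(\cos^2f_1)I$. Now \eqref{eq:m} gives
\[
\alpha\,m(uu^*,vv^*)\le\alpha\|u\|^2\sin^2f_1+\alpha\|v\|^2\sin^2f_2\le\|u\|^2Y_1(q_1)+\|v\|^2Y_2(q_2),
\]
which is \eqref{eq:rankone}.

\medskip
\noindent\textbf{Step 4: Arbitrary states.} By Theorem~\ref{Thm:Pure}, inequality \eqref{eq:rankone} extends to the pair $(\rho,\Gamma\sigma)$. Since $m(\rho,\Gamma\sigma)\ge1-\Delta(\omega_0)=\sin^2a_1+\Gamma\sin^2a_2$, we obtain
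\begin{align*}
1-\tr\rho U+\Gamma\kappa_2\tr\sigma V&\ge\alpha(\sin^2a_1+\Gamma\sin^2a_2)-\beta_1-\Gamma\beta_2\\
&=\sin^2p_1+\Gamma\kappa_2\sin^2p_2=1-\Delta(\omega_2).
\end{align*}
As $\Gamma\kappa_2=e^{s_2}$, this is the assertion. \hfill$\square$

\subsection{Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Diamond}}

Write $\omega_j=\eps_j+2\ii\varphi_j$ and $\Omega_j=\omega_1+\dots+\omega_j$, and let $\Gamma_j=e^{\eps_1+\dots+\eps_j}$.

\noindent\textbf{Upper bound:} We may assume $\sum_j\varphi_j<\pi/2$, since otherwise the bound is $1$. Fix an adversary and $d\sim d'$. We show by induction that the two states after round $j$ have $\sE_{\Gamma_j}$-divergence at most $\Delta(\Omega_j)$. For $j=1$ this is Definition~\ref{Def:DP}.

Let $\rho,\sigma$ be the states that enter round $j+1$. The adversary's channel does not increase the divergence, so $\sE_{\Gamma_j}(\rho\|\sigma)\le\Delta(\Omega_j)$. Let $T$ be an effect on the answer and the memory after this round. Let $U$ and $V$ be its images under the adjoints of $\calM_d\otimes\mathrm{id}$ and $\calM_{d'}\otimes\mathrm{id}$, where $\calM$ is the mechanism of this round. Both are effects. Definition~\ref{Def:DP} gives $\tr\pi(U-e^{\eps_{j+1}}V)\le\delta_{j+1}$ for every state $\pi$, that is,
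\[
U\le e^{\eps_{j+1}}V+\Delta(\omega_{j+1})I .
\]
Since $\Omega_{j+1}=r\Omega_j$ for some $r>1$, Lemma~\ref{Lem:Angles} allows us to apply Lemma~\ref{Lem:Chain} to $\Omega_j$, $\omega_{j+1}$ and $\Omega_{j+1}$. Thus $\tr\rho U-\Gamma_{j+1}\tr\sigma V\le\Delta(\Omega_{j+1})$. Maximizing over $T$ completes the induction.

\noindent\textbf{Lower bound:} Take two neighboring datasets $0$ and $1$. Let the $j$th mechanism apply $\exp(\ii d\varphi_jZ)$ to a qubit, where $d$ is the dataset and $Z=\mathrm{diag}(1,-1)$. For any unit vector $\psi$ of the qubit and a reference,
\[
|\langle\psi,(e^{\ii\varphi_jZ}\otimes I)\psi\rangle|\ge\cos\varphi_j .
\]
By \eqref{eq:Delta} and joint convexity, the mechanism is $(\eps_j,\delta_j)$-DP. The adversary passes the state $(|0\rangle+|1\rangle)/\sqrt2$ through all $k$ mechanisms. If $\sum_j\varphi_j\le\pi/2$, the two final states are pure and at angle $\sum_j\varphi_j$, so their divergence is $\Delta(\Omega_k)$. If $\sum_j\varphi_j>\pi/2$, use smaller angles that sum to $\pi/2$, which makes the final states orthogonal.

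For Corollary~\ref{Cor:Diamond}, note that $(0,\delta_j)$-DP for a pair of channels is the stated bound on the diamond norm, and that $\Delta(2\ii\varphi)=\sin\varphi$ for $\varphi\le\pi/2$. \hfill$\square$

\subsection{Proof of Lemma~\ref{Lem:Split}}

Let $J_\Phi$ denote the Choi operator of a map $\Phi$, and let $\tr_{\mathsf A}$ be the partial trace over the answer. We use the standard description of one-round tests (see \cite{Watrous}). For every $\pi\ge0$ of trace $w$ and every effect $T$, there are $\pi'\ge0$ of trace $w$ and $0\le Y\le\pi'\otimes I$ such that $\tr T\Phi(\pi)=\tr YJ_\Phi$ for all $\Phi$. Every such $Y$ arises in this way, and $T=I$ corresponds to $Y=\pi'\otimes I$.

For Hermitian $J$, the two semidefinite programs
\[
\max\{\tr YJ:\ 0\le Y\le\pi'\otimes I,\ \tr\pi'=1\},\qquad \min\{\mu:\ P\ge0,\ P\ge J,\ \tr_{\mathsf A}P\le\mu I\}
\]
are dual and strictly feasible, so their values are equal and attained. Applying this to both directions of Definition~\ref{Def:DP} gives $P_1,P_2\ge0$ with
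\[
J_\calN-\gamma J_\calM\le P_1,\qquad \gamma^{-1}J_\calM-J_\calN\le P_2,\qquad \tr_{\mathsf A}P_1\le\delta I,\qquad \tr_{\mathsf A}P_2\le\gamma^{-1}\delta I .
\]
Put $\lambda=\gamma-\gamma^{-1}$ and $P=P_1+P_2$, and let $G$ be the block row $\big[\sqrt\lambda\,J_\calM^{1/2},\ P^{1/2}\big]$. Then
\[
0\le\gamma J_\calM-J_\calN+P_1\le\lambda J_\calM+P=GG^* .
\]
Hence $\gamma J_\calM-J_\calN+P_1=GKG^*$ for a $2\times2$ block operator $K=(K_{ab})$ with $0\le K\le I$. Since $K_{12}$ is a corner of $K-I/2$, we have $\|K_{12}\|\le1/2$.

Define $\calM_-$ by $J_{\calM_-}=J_\calM^{1/2}K_{11}J_\calM^{1/2}$, and let $\calM_+=\calM-\calM_-$. Both maps are completely positive, and $J_\calK=\gamma J_\calM-\lambda J_{\calM_-}\ge\gamma^{-1}J_\calM$. Expanding $GKG^*$ gives
\begin{equation}\label{eq:expand}
J_\calN=J_\calK+P_1-P^{1/2}K_{22}P^{1/2}-X-X^*,\qquad X\coloneqq\sqrt\lambda\,J_\calM^{1/2}K_{12}P^{1/2}.
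\end{equation}
For $Y$ as above, $\tr YP\le w\delta(1+\gamma^{-1})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
2|\tr YX|\le\sqrt{\lambda\,\tr YJ_\calM\,\tr YP}\le2\sqrt{w\nu\gamma^{-1}\tr YJ_\calM}\le2\sqrt{w\nu\tr YJ_\calK}.
\end{equation}
Now \eqref{eq:step} follows from \eqref{eq:expand}, \eqref{eq:cross} and $\tr YP_1\le w\delta$.

For \eqref{eq:trace}, take $Y=\pi'\otimes I$, so that $\tr YJ_\calN=\tr YJ_\calM=w$. We have $P^{1/2}K_{22}P^{1/2}-P_1\le P_2$. Therefore \eqref{eq:expand} and the middle bound in \eqref{eq:cross} give $\tr YJ_\calK\le w+w\delta+2w\sqrt\nu=tw$. \hfill$\square$

\subsection{Proof of Theorem~\ref{Thm:Adv}}

Fix an adversary, a final effect, and $d\sim d'$. Let $p$ and $q$ be the acceptance probabilities under $d$ and $d'$. Apply Lemma~\ref{Lem:Split} in each round $j$ to obtain $\calM_{j,\pm}$ and $\calK_j$. Let $p_j$ be the acceptance weight when rounds $1,\dots,j$ use $\calK_1,\dots,\calK_j$ and the remaining rounds use the dataset $d$. Thus $p_0=p$.

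\noindent\textbf{The interference terms:} In both $p_{j-1}$ and $p_j$, the operator entering round $j$ has trace at most $t^{j-1}\le r$, and everything after that round amounts to an effect. So \eqref{eq:step} gives $p_{j-1}\le p_j+r\delta+2\sqrt{r\nu p_j}$. By induction on $n$,
\[
p_{k-n}\le\big(\sqrt{p_k+nr\delta}+n\sqrt{r\nu}\big)^2 .
\]
Taking $n=k$ and using $(a+b)^2\le e^\eta a^2+b^2/(1-e^{-\eta})$, we get
\begin{equation}\label{eq:hybrid}
p\le e^\eta(p_k+kr\delta)+\frac{rk^2\nu}{1-e^{-\eta}} .
\end{equation}

\noindent\textbf{The moments:} Run the interaction on $d'$, implementing round $j$ as the instrument $(\calM_{j,+},\calM_{j,-})$ with its outcome hidden from the adversary. Let $L_j=\gamma^{\pm1}$ according to that outcome, and let $L=\prod_jL_j$. Then
\[
q=\Pr[\text{accept}],\qquad p_k=\mathbb E\big[L\,\mathbf 1\{\text{accept}\}\big].
\]
We use the bounded-range argument of \cite{CR}. Condition on the earlier outcomes and put $\Lambda(\alpha)=\log\mathbb E[L_j^\alpha]$. Then $\Lambda(0)=0$, and $\Lambda(1)\le\log t$ by \eqref{eq:trace}. Also $\Lambda''\le\eps^2$, since $\Lambda''$ is the variance of a variable with values in $[-\eps,\eps]$. Thus $\Lambda(\alpha)-\alpha^2\eps^2/2$ is concave and vanishes at $0$. For $\alpha>1$ this gives $\Lambda(\alpha)\le\alpha\log t+\alpha(\alpha-1)\eps^2/2$, and hence
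\[
\mathbb E[(L/r)^\alpha]\le e^{\alpha(\alpha-1)k\eps^2/2}.
\]
Let $\eps_0=k\eps^2/2+\eps\sqrt{2k\log(1/\delta_0)}$ and $\alpha=1+\eps^{-1}\sqrt{2\log(1/\delta_0)/k}$. Since $(z-e^{\eps_0})_+\le z^\alpha e^{-(\alpha-1)\eps_0}$ for $z\ge0$,
\[
p_k-re^{\eps_0}q\le r\,\mathbb E(L/r-e^{\eps_0})_+\le r\,e^{(\alpha-1)(\alpha k\eps^2/2-\eps_0)}=r\delta_0 .
\]
Substituting this into \eqref{eq:hybrid} gives $p\le e^{\eps'}q+\delta'$ with $\eps',\delta'$ as in \eqref{eq:adv}. \hfill$\square$

\subsection{Proof of Corollary~\ref{Cor:Sharp}}

The last two hypotheses give $\delta=o(\eps)$ and $k^2\eps\delta\to0$, so $\delta\to0$. The second hypothesis then gives $\eps\sqrt k=o(\eps')$, so $\eps\to0$ and $k\eps^2=o(\eps')$. Consequently,
\[
\nu\sim\eps\delta,\qquad \varphi^2\sim\eps\delta,\qquad \log r\le k\delta+2k\sqrt\nu=o(\eps').
\]

For the upper bound, apply Theorem~\ref{Thm:Adv} with $\delta_0=\delta$, choosing $\eta$ so that the level in \eqref{eq:adv} equals $\eps'$. Then $\eta\sim\eps'$, and
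\[
\delta_k^*(\eps')\le(1+o(1))\big((k+1)\delta+k^2\eps\delta/\eps'\big).
\]
The first term is negligible because $\eps'=o(k\eps)$.

For the lower bound, the qubit mechanism in the proof of Theorem~\ref{Thm:Main} gives $\delta_k^*(\eps')\ge\Delta(\eps'+2\ii k\varphi)$. Since $k\varphi=o(\eps')$ and $\eps'\to0$, equation \eqref{eq:quad} shows that this is asymptotic to $k^2\varphi^2/\eps'\sim k^2\eps\delta/\eps'$. \hfill$\square$

\end{document}
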